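\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Geometric criteria for superlinear inequalities]{Geometric criteria for superlinear elliptic inequalities on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a non-compact Riemannian manifold of dimension at least three and let $\sigma$ be a positive continuous function on $M$. We prove that the Liouville theorem for
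\[
-\dv\A(x,u,\nabla u)\ge\sigma u^q,\qquad q>p-1,
\]
holds for all weakly $p$-coercive operators if and only if an explicit condition of extremal length type is satisfied. Nothing is assumed about curvature, volume growth or the Green function. The condition contains the sharp volume test and yields new Liouville theorems, for instance on all conformally parabolic manifolds. In the opposite direction, on a complete manifold with one end, $-\dv(A\nabla u)\ge\sigma u^q$ has a positive solution for every $A\ge I$ if and only if an isocapacitary integral converges.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a connected non-compact Riemannian manifold of dimension $n$, without boundary. We write $\mu$ for its Riemannian measure and fix a positive continuous function $\sigma$ on $M$. We ask which geometric properties of $M$ decide whether the inequality
\begin{equation}\label{ineq}
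\Delta u+\sigma u^q\le0\quad\text{in }M,
\end{equation}
with $q>1$, has a positive solution.

For complete $M$, Grigor'yan, Sun and Verbitsky \cite{GSV} proved that a solution exists exactly when the minimal Green function $G$ is finite and
\begin{equation}\label{green}
G(\sigma m^q)\le Cm,\qquad\text{where } m=\min(G(o,\cdot),1).
\end{equation}
They made this explicit when $G$ satisfies the Li--Yau estimate or the 3G-inequality. For example, if $\sigma=1$ and the Ricci curvature is non-negative, then there is no solution if and only if
\begin{equation}\label{vol}
\int^\infty\frac{r^{2q-1}\,dr}{\mu(B(o,r))^{q-1}}=\infty .
\end{equation}
They conjectured that \eqref{vol} excludes solutions on every complete manifold, which sharpens the tests of \cite{GK,GS}. This was proved on graphs by Gu, Hao, Huang and Sun \cite{GHHS}, and on manifolds by Qin and Sun \cite{QS}. The $p$-Laplacian is treated in \cite{GHHS2,MMP,QS}. On a general manifold all these tests are only sufficient.

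The model for a complete answer is the theory of parabolicity. A manifold is parabolic if and only if there is $h\in L^2(M)$ whose integral along every divergent path is infinite; this is the extremal length criterion, which goes back to \cite{AB,F}. In particular, parabolicity survives any decrease of the Dirichlet energy, and non-parabolicity survives any increase.

Both monotonicity properties fail for \eqref{ineq}, and solvability is not even invariant under bi-Lipschitz changes of the metric (Example \ref{ex-inst}). So no criterion with this invariance can describe $\Delta$ alone, and the geometric problem splits into two questions. When does non-existence hold for $\Delta$ and all weaker operators? When does existence hold for $\Delta$ and all stronger operators? We answer both.

The first question is treated in its quasilinear form. Let $p>1$, $p'=\frac p{p-1}$, $q>p-1$, and set
\[
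\alpha=\frac{p-1}{q}\in(0,1).
\]
A Carath\'eodory map $\A(x,t,\xi)\in T_xM$ is \emph{weakly $p$-coercive} if
\[
|\A(x,t,\xi)|^{p'}\le\A(x,t,\xi)\cdot\xi .
\]
This is the standard class of the test function method (see \cite{MP,DA}). It contains the $p$-Laplacian and, for $p=2$, the mean curvature operator and all operators $\dv(A\nabla u)$ with measurable symmetric $0\le A\le I$. A solution of
\begin{equation}\label{ineqA}
\dv\A(x,u,\nabla u)+\sigma u^q\le0
\end{equation}
is a non-negative $u\in W^{1,p}_{loc}(M)$ such that $\int\sigma u^q\psi\,d\mu\le\int\A(x,u,\nabla u)\cdot\nabla\psi\,d\mu$ for all $0\le\psi\in C_0^\infty(M)$.

A \emph{divergent path} is a curve $\gamma:[0,L)\to M$, $L\le\infty$, parametrized by arc length, that eventually leaves every compact set. Given a Borel function $h\ge0$, put
\[
\ell(t)=\int_0^t\sigma(\gamma(\tau))^{1/p}d\tau,\qquad H(t)=\int_t^Lh(\gamma(\tau))\,d\tau .
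\]
Our condition is that there exists $h\in L^p(M)$ such that
\begin{equation}\tag{EL}\label{EL}
\int_0^LH(t)^{p(1-\alpha)}\,d\big(\ell(t)^{p\alpha}\big)=\infty\quad\text{for every divergent path }\gamma .
\end{equation}
For $p=q=2$ the integral is simply $\int_\gamma\ell h$. The condition is unchanged if the metric and $\sigma$ are replaced by comparable ones.

\begin{theorem}\label{main}
Let $p>1$ and $q>p-1$. The manifold $M$ need not be complete.

\emph{(i)} If \eqref{EL} holds, then for every weakly $p$-coercive $\A$ the only solution of \eqref{ineqA} is $u=0$.

\emph{(ii)} If $n\ge3$ and \eqref{EL} fails, then for some weakly $p$-coercive $\A$ inequality \eqref{ineqA} has a bounded, locally Lipschitz solution $u\not\equiv0$. One can take $\A=|e\cdot\xi|^{p-2}(e\cdot\xi)\,e$ with a measurable vector field $e$, $|e|\le1$. In particular, the operator is linear when $p=2$.
\end{theorem}

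Thus, for $n\ge3$, every Liouville theorem for \eqref{ineqA} whose proof uses only the coercivity inequality is a special case of part (i). The operator in (ii) is degenerate, and the solution that we construct vanishes on an open set. We do not know whether (ii) holds for $n=2$.

Write $\capa_p(K)=\inf\int|\nabla\varphi|^pd\mu$ over all $\varphi\in C_0^\infty(M)$ with $\varphi\ge1$ on the compact set $K$. Recall that $M$ is $p$-parabolic if $\capa_p$ vanishes identically.

\begin{corollary}\label{cor}
Let $\sigma=1$. Each of the following conditions implies \eqref{EL}, and hence the conclusion of Theorem \ref{main}\emph{(i)}:

\emph{(a)} $M$ is complete and $\int^\infty\capa_p\big(\overline B(o,r)\big)^{1-1/\alpha}r^{p-1}dr=\infty$;

\emph{(b)} $M$ is $\bar p$-parabolic for some $\bar p$ with $p\le\bar p<\frac{pq}{q-p+1}$.
\end{corollary}

Since $\capa_p(\overline B(o,r))\le r^{-p}\mu(B(o,2r))$, part (a) contains the elliptic volume test of \cite{QS}, and for $p=2$ the test \eqref{vol}. On graphs, a capacity test of type (a) is due to \cite{GHHS}. Part (b) involves no volume bound. For $\bar p=n$ it extends the Euclidean Liouville theorem, below the critical exponent, to whole conformal classes (Example \ref{ex-conf}).

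We turn to the second question, for $p=2$. Write $\capa=\capa_2$ and $\sigma(K)=\int_K\sigma\,d\mu$, and let
\[
v(t)=\sup\{\sigma(K):\ K\text{ compact},\ \capa(K)\le t\}
\]
be the isocapacitary function in the sense of Maz'ya \cite{M}. Consider the condition
\begin{equation}\tag{IC}\label{IC}
\int_0^\infty\frac{v(t)\,dt}{t^2(1+t)^{q-1}}<\infty .
\end{equation}

\begin{theorem}\label{exist}
Let $M$ be complete and $q>1$.

\emph{(i)} If \eqref{IC} holds, then $\dv(A\nabla u)+\sigma u^q\le0$ has a positive solution for every smooth symmetric $A\ge I$.

\emph{(ii)} If $n\ge3$, $M$ has one end and \eqref{IC} fails, then there is a smooth function $a\ge1$ such that $\dv(a\nabla u)+\sigma u^q\le0$ has no positive solution.
\end{theorem}

For the Laplace--Beltrami operator itself, \eqref{EL} gives non-existence and \eqref{IC} gives existence. When $n\ge3$, $M$ is complete with one end, and both conditions fail, there are operators of each kind.

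The idea of reducing the problem to one-dimensional Hardy inequalities along paths comes from \cite{GHHS}. Our proof of Theorem \ref{main}(i) does not decompose a flow. It uses a test function $\Psi(x,u)$, where $\Psi$ satisfies a Hamilton--Jacobi inequality. Part (ii) is the hardest step. A duality argument in the spirit of \cite{F,ADS} produces a random path that carries a potential. Different paths may reach the same point with very different potentials, so they do not define a function on $M$. We describe them in the variables of \cite{BB}, and then separate the values of the potential into thin layers around a hypersurface that conducts in all directions.

The paper is arranged as follows. Section \ref{s-ex} contains examples. In Section \ref{s-pre} we reformulate \eqref{ineqA} and \eqref{EL}. The two parts of Theorem \ref{main} are proved in Sections \ref{s-i} and \ref{s-ii}. Theorem \ref{exist} and Corollary \ref{cor} are proved in Section \ref{s-last}.

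\section{Examples}\label{s-ex}

\begin{example}\label{ex-conf}
The capacity $\capa_n$ is conformally invariant, and $\mathbb R^n$ is $n$-parabolic. Let $g$ be any metric on $\mathbb R^n$, $n\ge3$, that is conformal to the Euclidean one. By Corollary \ref{cor}(b), the inequality $\Delta_gu+u^q\le0$ has no positive solution for $1<q<\frac n{n-2}$. The volume of $g$ can grow arbitrarily fast, as one sees by inflating many small disjoint balls to unit size. The same conclusion holds on every $n$-parabolic manifold, and for $\Delta_p$ with $p<n$ it holds in the range $p-1<q<\frac{n(p-1)}{n-p}$.
\end{example}

\begin{example}
Let $M$ be a regular covering of a compact manifold, $n\ge3$, $\sigma=1$ and $p=2$. Suppose that the deck group grows at least like $r^d$ with $d>2$. The isoperimetric inequality of \cite{CS} and the isoperimetric bound for capacity \cite{M} give $v(t)\le Ct^{n/(n-2)}$ for $t\le1$ and $v(t)\le Ct^{d/(d-2)}$ for $t\ge1$. So \eqref{IC} holds for $q>\frac d{d-2}$. If the growth is at most $r^d$, then \eqref{EL} holds for $q\le\frac d{d-2}$ by Corollary \ref{cor}(a). Hence for growth comparable to $r^d$ the two conditions are complementary. For growth faster than every power, \eqref{IC} holds for all $q>1$.
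\end{example}

\begin{example}\label{ex-inst}
Let $M=\mathbb R\times\mathbb H^2$ with coordinates $(t,y)$, and let $\sigma=e^t$ and $2<q<3$. Consider the bi-Lipschitz equivalent metrics $g=dt^2+g_{\mathbb H}$ and $g'=4dt^2+g_{\mathbb H}$.

Take $0<\phi\le1$ on $\mathbb H^2$ with $\Delta_{\mathbb H}\phi=-\phi/4$, and put $u=\delta e^{-t/(q-1)}\phi(y)$. Then
\[
-\Delta_{g'}u=\tfrac14\big(1-(q-1)^{-2}\big)u,\qquad\sigma u^{q-1}\le\delta^{q-1}.
\]
So $u$ solves \eqref{ineq} for $g'$ if $\delta$ is small.

Suppose that $u>0$ solves \eqref{ineq} for $g$. Choose a disc $B\subset\mathbb H^2$ with first Dirichlet eigenvalue $\kappa^2$, where $\frac12<\kappa<\frac1{q-1}$, and let $\phi_B>0$ be the eigenfunction. The maximum principle in $[0,\infty)\times B$ gives $u\ge ce^{-\kappa t}\phi_B(y)$. Hence $\sigma u^{q-1}\to\infty$ uniformly on balls of a fixed radius moving along the axis of this cylinder. This contradicts the inequality $\int\sigma u^{q-1}\psi^2d\mu\le\int|\nabla\psi|^2d\mu$, which follows by testing with $\psi^2/u$.

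In this example neither \eqref{EL} nor \eqref{IC} holds. For Dirichlet problems in cones, the dependence of the critical exponent on uniformly elliptic coefficients was observed in \cite{KLM}.
\end{example}

\section{Preliminaries}\label{s-pre}

We call $(u,F)$ a \emph{solution pair} if $0\le u\in W^{1,p}_{loc}(M)$, $F$ is a measurable vector field, and
\begin{equation}\label{pair}
|F|^{p'}\le-F\cdot\nabla u,\qquad\dv F\ge\sigma u^q .
\end{equation}
The first inequality gives $F\in L^{p'}_{loc}$. The second means that $\int\sigma u^q\psi\,d\mu\le-\int F\cdot\nabla\psi\,d\mu$ for $0\le\psi\in C_0^\infty(M)$. By Fatou's lemma this extends to all non-negative $\psi\in W^{1,p}(M)$ with compact support.

\begin{lemma}\label{l-pair}
\emph{(a)} If $u$ solves \eqref{ineqA}, then $(u,-\A(x,u,\nabla u))$ is a solution pair. Every solution pair arises in this way from an operator of the form given in Theorem \ref{main}\emph{(ii)}.

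\emph{(b)} If $|F|^{p'}\le-CF\cdot\nabla u$ and $\dv F\ge C^{-1}\sigma u^q$, then $(\lambda u,C\lambda^qF)$ is a solution pair for small $\lambda>0$.

\emph{(c)} If there is a solution pair with $u\ne0$, then there is one with $u\ne0$ bounded.
\end{lemma}

\begin{proof}
(a) The first claim is clear. For the second, put $P=-F\cdot\nabla u$. Let $e=-F/P^{1/p'}$ where $P>0$, and $e=0$ elsewhere. Then $|e|\le1$ and $e\cdot\nabla u=P^{1/p}$, so that $\A(x,\nabla u)=-F$.

(b) The second inequality in \eqref{pair} is clear. The first one holds if $C^{p'}\lambda^{1/\alpha-1}\le1$.

(c) Put $\tilde u=\int_0^u(1+t)^{-1/\alpha}dt$ and $\tilde F=(1+u)^{-q}F$. Since $qp'=q+1/\alpha$, we have $|\tilde F|^{p'}\le-\tilde F\cdot\nabla\tilde u$. Testing with $\psi(1+u)^{-q}$ and using $F\cdot\nabla u\le0$, we obtain $\dv\tilde F\ge\sigma u^q(1+u)^{-q}$. Finally, $\tilde u\le Cu/(1+u)$, so (b) applies.
\end{proof}

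A \emph{timed path} is a locally absolutely continuous curve $\gamma:(0,1]\to M$ that leaves every compact set as $s\to0$. The parameter $s$ should be thought of as the value of $u$. Define the action
\[
S_h(\gamma)=\int_0^1\big(h(\gamma)^p+\sigma(\gamma)s^q\big)|\dot\gamma|^p\,ds .
\]

\begin{lemma}\label{l-action}
Condition \eqref{EL} holds if and only if there is $h\in L^p(M)$ such that $S_h(\gamma)=\infty$ for every timed path. In that case $h$ can be chosen positive and lower semicontinuous.
\end{lemma}

\begin{proof}
Both properties are preserved when $h$ is increased. By the Vitali--Carath\'eodory theorem we may therefore assume that $h$ is positive and lower semicontinuous.

Let $S_h(\gamma)<\infty$, and let $e_j$ be the part of the action on $[2^{-j-1},2^{-j}]$. Let $H_j$ and $\ell_j$ be the values of $H$ and $\ell$ at the point $s=2^{-j}$. By H\"older's inequality,
\[
\int_{2^{-j-1}}^{2^{-j}}h|\dot\gamma|\,ds\le2^{-j/p'}e_j^{1/p},\qquad\ell_{j+1}-\ell_j\le C2^{j(q-p+1)/p}e_j^{1/p}.
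\]
So the sequences $x_j=2^{j/p'}H_j$ and $y_j=2^{-j(q-p+1)/p}\ell_{j+1}$ are dominated by convolutions of $(e_j^{1/p})$ with geometric sequences, and they are $p$-summable. Since $(p-1)(1-\alpha)=\alpha(q-p+1)$, the integral in \eqref{EL} is at most
\[
\sum_jH_j^{p(1-\alpha)}\ell_{j+1}^{p\alpha}=\sum_jx_j^{p(1-\alpha)}y_j^{p\alpha}<\infty .
\]

Conversely, suppose that the integral in \eqref{EL} is finite for a divergent path $\gamma$, and fix $t_1\in(0,L)$. On $[t_1,L)$ the function $s=(H/\ell)^{p/q}$ decreases to $0$, and
\[
-\frac{ds}{dt}=\frac pq\,s\Big(\frac hH+\frac{\sigma^{1/p}}\ell\Big)>0 .
\]
Use $s$ as a new parameter. The action becomes
\[
\int_{t_1}^L(h^p+\sigma s^q)\Big|\frac{ds}{dt}\Big|^{1-p}dt\le C\int_{t_1}^L\Big(\ell^{p\alpha}H^{p(1-\alpha)-1}h+H^{p(1-\alpha)}\ell^{p\alpha-1}\sigma^{1/p}\Big)dt .
\]
The second term on the right has finite integral by assumption, and so does the first after an integration by parts. A linear change of $s$ gives a timed path with finite action.
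\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{s-i}

Assume \eqref{EL} and take a positive lower semicontinuous $h$ as in Lemma \ref{l-action}. Choose positive continuous functions $w_j\uparrow h^p$ and precompact open sets $\Omega_j\uparrow M$.

\subsection{A test function that depends on the solution}
For $x\in M$ and $s>0$ define
\[
\Psi_j(x,s)=\inf_\gamma\int_0^sw_j(\gamma)|\dot\gamma|^pJ(r)\,dr,\qquad J(r)=\exp\Big(\frac12\int_r^s\sigma(\gamma)\rho^q|\dot\gamma|^pd\rho\Big).
\]
The infimum is taken over Lipschitz curves $\gamma:[0,s]\to M$ with $\gamma(0)\notin\Omega_j$ and $\gamma(s)=x$. Clearly $\Psi_j(x,s)=0$ for $x\notin\Omega_j$.

\begin{lemma}\label{l-HJ}
The function $\Psi_j$ is locally Lipschitz on $M\times(0,\infty)$, and $s^{p-1}\Psi_j$ is non-decreasing in $s$. At each point of differentiability,
\begin{equation}\label{HJ}
\partial_s\Psi_j+\xi\cdot\nabla_x\Psi_j\le\big(w_j+\tfrac12\sigma s^q\Psi_j\big)|\xi|^p\quad\text{for all }\xi\in T_xM .
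\end{equation}
\end{lemma}

\begin{proof}
We omit the index $j$. Continuing admissible curves by a curve $\gamma:[s,s+t]\to M$ from $x$ to $y$, we obtain
\begin{equation}\label{DP}
\Psi(y,s+t)\le\exp\Big(\frac12\int_s^{s+t}\sigma\rho^q|\dot\gamma|^pd\rho\Big)\Big(\Psi(x,s)+\int_s^{s+t}w|\dot\gamma|^pd\rho\Big).
\end{equation}
A constant curve shows that $\Psi$ is non-increasing in $s$. For $\kappa\ge1$, replacing $\gamma(r)$ by $\gamma(\kappa r)$ multiplies $|\dot\gamma|^pdr$ by $\kappa^{p-1}$ and multiplies the exponent in $J$ by $\kappa^{p-1-q}\le1$. Hence $\Psi(x,s)\le\kappa^{p-1}\Psi(x,\kappa s)$, which is the stated monotonicity.

For nearby points at distance $d$, a unit speed geodesic in \eqref{DP} gives $\Psi(y,s+d)\le e^{Cd}(\Psi(x,s)+Cd)$, with a locally uniform $C$. Together with the two monotonicity properties, this shows that $\Psi$ is locally bounded and locally Lipschitz. Finally, \eqref{HJ} follows from \eqref{DP} for the geodesic with initial velocity $\xi$, as $t\to0$.
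\end{proof}

\begin{lemma}\label{l-infty}
For all $x$ and $s$ we have $\Psi_j(x,s)\to\infty$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are admissible curves $\gamma_j$ with $\int_0^sw_j|\dot\gamma_j|^pJ\,dr\le C$. Introduce the parameter $t(r)=\int_0^rJ^{-1/(p-1)}d\rho$. Then $|d\gamma_j/dt|^pdt=J|\dot\gamma_j|^pdr$. Since $J\ge1$ is non-increasing, $t\le rJ(r)^{-1/(p-1)}\le s$. Therefore
\[
\int\sigma t^q\Big|\frac{d\gamma_j}{dt}\Big|^pdt\le\int_0^sJ^{1-1/\alpha}\sigma r^q|\dot\gamma_j|^pdr=2\int_0^sJ^{-1/\alpha}|J'|\,dr\le\frac{2\alpha}{1-\alpha}.
\]
Extend the reparametrized curves by the constant $x$. We obtain curves $\gamma_j:[0,s]\to M$ with $\gamma_j(0)\notin\Omega_j$, $\gamma_j(s)=x$ and
\begin{equation}\label{bd}
\int_0^s\big(w_j(\gamma_j)+\sigma(\gamma_j)t^q\big)|\dot\gamma_j|^pdt\le C .
\end{equation}

For each $\varphi\in C_0^\infty(M)$ the functions $\varphi\circ\gamma_j$ are bounded in $W^{1,p}(0,s)$. So a subsequence of $\gamma_j$ converges uniformly in the one-point compactification of $M$ to a curve $\gamma$ with $\gamma(0)=\infty$ and $\gamma(s)=x$. Let $t_0$ be the last time at which $\gamma=\infty$. By lower semicontinuity on compact subintervals of $(t_0,s]$, \eqref{bd} gives $\int_{t_0}^s(w_i+\sigma t^q)|\dot\gamma|^pdt\le C$ for every $i$. Letting $i\to\infty$ and making an affine change of $t$, we obtain a timed path with $S_h<\infty$. This contradicts the choice of $h$.
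\end{proof}

\subsection{Completion of the proof}
By Lemma \ref{l-pair} it suffices to show that $u=0$ for every solution pair with bounded $u$. For $\tau\in(0,1)$, the function $\psi(x)=\Psi_j(x,u(x)+\tau)$ belongs to $W^{1,p}$ and has compact support. By the theorems of Rademacher and Fubini, for almost every $\tau$ the function $\Psi_j$ is differentiable at $(x,u(x)+\tau)$ for almost every $x$. For such $\tau$ we have $\nabla\psi=\nabla_x\Psi_j+\partial_s\Psi_j\nabla u$ almost everywhere.

Put $P=-F\cdot\nabla u$, so that $|F|^p\le P^{p-1}$. Where $P>0$, we apply \eqref{HJ} with $\xi=-F/P$ and obtain
\[
-F\cdot\nabla\psi=P\big(\partial_s\Psi_j+\xi\cdot\nabla_x\Psi_j\big)\le w_j+\tfrac12\sigma(u+\tau)^q\psi .
\]
Where $P=0$ we have $F=0$, and the same bound holds. Hence
\[
\int\sigma\big(u^q-\tfrac12(u+\tau)^q\big)\Psi_j(x,u+\tau)\,d\mu\le\int h^pd\mu .
\]
By Lemma \ref{l-HJ}, $\Psi_j(x,s)\le C_js^{1-p}$ for bounded $s$. Since $q>p-1$, dominated convergence as $\tau\to0$ gives
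\[
\int_{\{u>0\}}\sigma u^q\,\Psi_j(x,u)\,d\mu\le2\int h^pd\mu .
\]
Lemma \ref{l-infty} and Fatou's lemma now show that $u=0$ almost everywhere. \qed

\section{Proof of Theorem \ref{main}(ii)}\label{s-ii}

In this section $n\ge3$ and \eqref{EL} fails. Constants $C$ and the constants implied by $\approx$ may depend on $M,\sigma,p,q$, but not on the point or simplex under consideration.

\subsection{A hypersurface that follows a triangulation}
Let $g$ be the metric of $M$. A locally finite sum of small bump functions gives a smooth function $\eps>0$ that is, together with its first two derivatives, smaller than any prescribed positive continuous function. We choose it so that:
\begin{itemize}
\item $\sigma\eps^p\le1$;
\item each ball $B(x,\eps(x))$ is precompact and $2$-bi-Lipschitz to a Euclidean ball, and $\sigma$ and $\eps$ vary on it by a factor of at most $2$;
\item the metric $g_1=\eps^{-2}g$ has bounded sectional curvature.
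\end{itemize}
Then $g_1$ is complete and the volumes of its unit balls are bounded below. So its injectivity radius is positive \cite{CGT}.

We use the following theorem (see \cite{BDG,Bo}). \emph{A complete Riemannian manifold with bounded sectional curvature and positive injectivity radius is bi-Lipschitz homeomorphic to a simplicial complex made of regular unit simplices, with a bounded number of simplices at each vertex.}

We apply it to $g_1$ and pass to the barycentric subdivision. The $n$-simplices $T$ of the subdivision are called \emph{cells}. Two cells are \emph{adjacent} if they share an $(n-1)$-face, so each cell has $n+1$ neighbours. Cells that meet are joined by a chain of adjacent cells of bounded length. Evaluating $\eps$ and $\sigma$ at the centre of $T$, put
\[
c_T=\eps^{n-p},\qquad k_T=\sigma\eps^p\le1 .
\]
These numbers are comparable for cells that meet.

The vertices of each cell are labelled $0,\dots,n$ by the dimensions of the faces of which they are barycentres. Let $t_0,\dots,t_n$ be the barycentric coordinates and $\phi=t_0+t_1$. On the set $\{\frac14\le\phi\le\frac34\}$ introduce the coordinates
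\[
y=4\phi-2\in[-1,1],\qquad z=\Big(\frac{(t_0,t_1)}\phi,\ \frac{(t_2,\dots,t_n)}{1-\phi}\Big)\in Q=\Delta^1\times\Delta^{n-2}.
\]
They agree on common faces. Thus this closed subset of $M$ is identified with $\Sigma\times[-1,1]$, where the hypersurface $\Sigma$ consists of one copy $Q_T$ of $Q$ for each cell $T$. We give $Q$ the product metric of two regular simplices. The identification is uniformly bi-Lipschitz on each cell with respect to $g_1$. We regard $c$ and $k$ as piecewise constant functions on $\Sigma$.

Since $n\ge3$, each of the $n+1$ sets $\{z_i=0\}$ is a facet of $Q$. Hence $Q_T$ and $Q_{T'}$ share a facet whenever $T$ and $T'$ are adjacent. Their union unfolds to $Q$ together with its mirror image. The segment joining their centres $z_T$ and $z_{T'}$ has a neighbourhood of a fixed radius that lies inside this flat region. For $\zeta$ on such a segment, let $\omega(\cdot,\zeta)\ge0$ be a fixed smooth radial bump of smaller radius, with centre $\zeta$ and integral $1$. If $\zeta(r)$ moves along these segments, then
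\begin{equation}\label{transport}
\partial_r\,\omega(\cdot,\zeta(r))=-\dv\big(\dot\zeta(r)\,\omega(\cdot,\zeta(r))\big).
\end{equation}
Divergences on $\Sigma$ are understood weakly, against Lipschitz functions with compact support.

\subsection{A random route}
Fix a cell $o$. A \emph{route} is a sequence of cells $T_0=o,T_1,\dots$, each adjacent to the next, together with numbers $1=s_0\ge s_1\ge\dots\ge0$. With $\delta_i=s_i-s_{i+1}$, define its loads and its cost by
\[
a_T=\sum_{i:\,T_i=T}\delta_i^{1-p},\qquad b=\sum_ik_{T_i}s_i^q\delta_i^{1-p},
\]
where $0^{1-p}=\infty$ and $0\cdot\infty=0$. In the product topology the routes form a compact metrizable space, on which $a_T$ and $b$ are lower semicontinuous. A route is \emph{regular} if $b$ and all $a_T$ are finite. A regular route has all $\delta_i>0$ and visits each cell finitely often.

\begin{lemma}\label{l-plan}
There is a probability measure on regular routes such that $\E a_T\le Cc_T$ for all $T$, and $b\le C$ almost surely.
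\end{lemma}

\begin{proof}
For weights $w_T\ge0$ put $\|w\|=\sum w_Tc_T$. Let $\Lambda(w)$ be the infimum of $\sum w_Ta_T+b$ over regular routes.

\emph{Step 1: $\Lambda(w)<\infty$ whenever $\|w\|<\infty$.} Let $T^*$ be the $g_1$-neighbourhood of $T$ of a large fixed radius, and put $h^p=\sum_Tw_T\eps^{-p}1_{T^*}$. Then $h$ is locally bounded and $\int h^pd\mu\le C\|w\|$. By Lemma \ref{l-action} there is a timed path $\gamma$ with $S_h(\gamma)<\infty$. After prolonging it and rescaling the parameter, we may assume that $\gamma(1)\in o$.

Put $r_0=1$, and let $r_{j+1}<r_j$ be the largest time at which the $g_1$-distance from $\gamma(r_j)$ equals $1$. These times exist because $g_1$ is complete, and $r_j\to0$. Choose cells containing the points $\gamma(r_j)$, starting with $o$. Join consecutive ones by chains with a bounded, positive number of steps, and divide $[r_{j+1},r_j]$ equally among the steps. This defines a route with finite loads.

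For each cell $T$ of the $j$-th chain, $\gamma([r_{j+1},r_j])\subset T^*$. By H\"older's inequality,
\[
(r_j-r_{j+1})^{1-p}\le\int_{r_{j+1}}^{r_j}\eps(\gamma)^{-p}|\dot\gamma|^pdr .
\]
Hence $\sum w_Ta_T\le CS_h(\gamma)$. For the same reason, the chains with $r_{j+1}\ge r_j/2$ contribute at most $CS_h(\gamma)$ to $b$. Each remaining chain contributes at most $Cr_j^{q+1-p}$, since $k\le1$, and these terms decay geometrically. So $b<\infty$.

\emph{Step 2: $\Lambda_0=\sup_{\|w\|\le1}\Lambda(w)$ is finite.} Otherwise take $w^j$ with $\|w^j\|\le1$ and $\Lambda(w^j)\ge4^j$. Then $w=\sum2^{-j}w^j$ satisfies $\|w\|\le1$ and $\Lambda(w)\ge2^j$ for all $j$, contrary to Step 1.

\emph{Step 3.} Let $S$ be a finite set of cells. Consider the set of vectors in $\mathbb R^S\times\mathbb R$ that dominate $\big((\E a_T/c_T)_{T\in S},\E b\big)$ for some finitely supported probability measure on regular routes. This set is convex. We claim that it contains the vector with all entries equal to $\Lambda_0+1$.

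If not, the separation theorem gives non-negative numbers $\beta_T$ and $\beta_0$, with sum $1$, such that $\sum_{T\in S}\beta_Ta_T/c_T+\beta_0b\ge\Lambda_0+1$ for all regular routes. Then $w_T=\beta_T/c_T$ satisfies $\|w\|\le1$ and $\Lambda(w)\ge\Lambda_0+1$, which is impossible.

Now let $S$ increase to the set of all cells and take a weak limit of the corresponding measures. By lower semicontinuity, the limit satisfies $\E a_T\le(\Lambda_0+1)c_T$ for all $T$, and $\E b\le\Lambda_0+1$. It remains to condition on the event $\{b\le2(\Lambda_0+1)\}$, which has probability at least $\frac12$.
\end{proof}

\subsection{A solution with a multi-valued potential}
In the next lemma, $\theta(z,s)\,ds$ is the thickness of the layer over $z$ in which the potential lies in $[s,s+ds]$. The field $V$ is the flux along that layer, and $f$ is the flux across it.

\begin{lemma}\label{l-rel}
There are functions $\theta,f\ge0$ and a vector field $V$ tangent to $\Sigma$, all defined on $\Sigma\times(0,1]$, and a positive continuous function $\theta_0$ on $\Sigma$, such that $f$ is locally Lipschitz in $s$ and
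\begin{gather}
\dv V-\partial_sf\ge C^{-1}kc\,s^q\theta,\label{R1}\\
|V|^p\le Cc\,\theta f^{p-1},\qquad f\le Cc\,s^{p-1},\qquad\theta_0(z)\le\theta\le C/s .\label{R2}
\end{gather}
Moreover, $Y(z,s)=\int_s^1\theta(z,\rho)\,d\rho$ is Lipschitz in $z$, with $Y+|\nabla_zY|\le C$.
\end{lemma}

\begin{proof}
We take the sum of two triples $(\theta_0,f_0,V_0)$ and $(\theta_1,f_1,V_1)$. The first makes $\theta$ positive everywhere and sends its flux to the cell $o$. The second carries this flux to infinity.

\emph{The first triple.} Let $|T|$ be the distance from $T$ to $o$ in the adjacency graph, and put $\nu=\beta^{|T|}$ on $Q_T$. We fix $\beta<\frac1{n+1}$ so small that $\nu\le Ckc$. Let $Z=\int_\Sigma\nu<\infty$ and $\omega_o=\omega(\cdot,z_o)$. There is a vector field $X$ on $\Sigma$ with
\[
\dv X=\nu-Z\omega_o,\qquad|X|\le C\nu .
\]
Indeed, Bogovski\u\i's formula on the convex set $Q$ gives a bounded field, vanishing on $\partial Q$, with divergence $1_{Q_T}-|Q|\,\omega(\cdot,z_T)$. By \eqref{transport}, moving the bump along a shortest chain from $T$ to $o$ gives a bounded field with divergence $\omega(\cdot,z_T)-\omega_o$. Add the first field to $|Q|$ times the second, and sum over $T$ with the weights $\beta^{|T|}$. On $Q_{T'}$ only those $T$ whose chain passes through $T'$ contribute, and their total weight is at most $\beta^{|T'|}\sum_j(n+1)^j\beta^j$.

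A partition of unity gives a Lipschitz function $\theta_0\approx\nu/(kc)$ on $\Sigma$ with $|\nabla\theta_0|\le C\theta_0\le C$. Put
\[
V_0=s^qX,\qquad f_0=\frac{s^{q+1}\nu}{2(q+1)} .
\]
Then
\begin{equation}\label{bal0}
\dv V_0-\partial_sf_0=\tfrac12s^q\nu-Zs^q\omega_o,\qquad\nu\approx kc\,\theta_0 .
\end{equation}
The bounds \eqref{R2} hold for this triple, because $k\le1$ and $qp\ge(q+1)(p-1)$.

\emph{The second triple.} Take the random route of Lemma \ref{l-plan}. As $r$ decreases from $s_i$ to $s_{i+1}$, let $\zeta(r)$ move with constant speed from $z_{T_i}$ to $z_{T_{i+1}}$, so that $|\dot\zeta|\approx1/\delta_i$. On this interval write $k(r)=k_{T_i}$ and $c(r)=c_{T_i}$. Put $\omega_r=\omega(\cdot,\zeta(r))$, and $\omega_r=0$ for $r\le\lim s_i$. Define
\[
J(r)=Z+\int_r^1k(\rho)\rho^q|\dot\zeta|^pd\rho .
\]
Since $b\le C$, we have $Z\le J\le C$.

The $i$-th step affects only $Q_{T_i}\cup Q_{T_{i+1}}$. On that step $\int|\dot\zeta|^pdr\le C\delta_i^{1-p}$ and $\int r^{-p}dr\le Cs_{i+1}^{1-p}\le C\delta_{i+1}^{1-p}$. So Lemma \ref{l-plan} yields
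\begin{equation}\label{load}
\E\int_0^1\big(|\dot\zeta|^p+r^{-p}\big)\big(\omega_r(z)+|\nabla\omega_r(z)|\big)\,dr\le Cc(z).
\end{equation}
Write $\langle\Phi\rangle=\E\int_s^1\Phi(r)\,\omega_r(z)\,dr$, and set
\[
f_1=s^{q+1}\langle r^{-q-2}J\rangle,\qquad V_1=-s^q\langle r^{-q-1}J\dot\zeta\rangle,\qquad\theta_1=s^{q+1-p}\langle r^{p-q-2}c(r)^{-1}|\dot\zeta|^p\rangle .
\]
These formulas superpose copies of the route in which the potential is multiplied by $\lambda=s/r\in(0,1)$, with the weights $\lambda^qd\lambda$. By \eqref{transport} and an integration by parts in $r$,
\begin{align*}
\dv V_1&=s^q\,\E\int_s^1r^{-q-1}J\,\partial_r\omega_r\,dr\\
&=Zs^q\omega_o-s^{-1}\E[J(s)\omega_s]+(q+1)s^q\langle r^{-q-2}J\rangle+s^q\langle r^{-1}k(r)|\dot\zeta|^p\rangle .
\end{align*}
The two middle terms add up to $\partial_sf_1$. Since $s\le r$, and $k(r)\approx k(z)$ and $c(r)\approx c(z)$ whenever $\omega_r(z)\neq0$, we obtain
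\[
\dv V_1-\partial_sf_1\ge Zs^q\omega_o+C^{-1}kc\,s^q\theta_1 .
\]
Adding \eqref{bal0} gives \eqref{R1}.

H\"older's inequality gives $|V_1|^p\le Cc\,\theta_1f_1^{p-1}$. With $\eta=q+2-p>0$, we have
\begin{gather*}
f_1=s^{p-1}\langle(s/r)^\eta r^{-p}J\rangle,\qquad\theta_1=s^{-1}\langle(s/r)^\eta c(r)^{-1}|\dot\zeta|^p\rangle,\\
\int_s^1\theta_1\,d\rho=\eta^{-1}\big\langle\big(1-(s/r)^\eta\big)c(r)^{-1}|\dot\zeta|^p\big\rangle .
\end{gather*}
So the remaining bounds follow from \eqref{load}. All the bounds pass to the sum of the two triples.
\end{proof}

\subsection{Completion of the proof}
After multiplying $\theta$ and $\theta_0$ by a small constant, we may assume that $Y\le\frac12$. Since $\partial_sY=-\theta$, the map $(z,s)\mapsto(z,Y(z,s))$ is a locally bi-Lipschitz homeomorphism of $\Sigma\times(0,1]$ onto $\{0\le y<Y(z,0)\}$, with Jacobian $\theta$. On this set define
\[
u=s,\qquad W=\theta^{-1}\big(V,\ V\cdot\nabla_zY+\theta f\big).
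\]
Thus $W$ is the push-forward of the flux $(V,-f)$. Extend $u$ and $W$ to $y<0$ by reflection, and by zero to the rest of $M$. Then $0\le u\le1$ and $u=1$ on $\Sigma$. The function $u$ is locally Lipschitz on $M$, because $\theta\ge\theta_0$ and $|\nabla_zY|\le C$.

In the product metric we have $-W\cdot\nabla u=f/\theta$ on $\{u>0\}$. By \eqref{R2}, $f\theta^{p-1}\le Cc$, and therefore
\begin{equation}\label{W1}
|W|^p\le C\big(|V|^p\theta^{-p}+f^p\big)\le Cc\,(f/\theta)^{p-1}=Cc\,(-W\cdot\nabla u)^{p-1}.
\end{equation}
In particular, $W$ is locally bounded.

Let $\psi\ge0$ be Lipschitz with compact support, and put $\hat\psi(z,s)=\psi(z,Y(z,s))$. For $\delta\in(0,1)$,
\begin{align*}
-\int_{\{0<y<Y(z,\delta)\}}W\cdot\nabla\psi\,dz\,dy&=\int_\delta^1\!\int_\Sigma\big(-V\cdot\nabla_z\hat\psi+f\partial_s\hat\psi\big)\,dz\,ds\\
&=\int_\delta^1\!\int_\Sigma(\dv V-\partial_sf)\hat\psi\,dz\,ds+\Big[\int_\Sigma f\hat\psi\,dz\Big]_{s=\delta}^{s=1}.
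\end{align*}
The boundary term at $s=1$ is non-negative. The one at $s=\delta$ tends to $0$ as $\delta\to0$, by \eqref{R2}. We use \eqref{R1} and the identity $\theta\,dz\,ds=dz\,dy$, and argue in the same way for $y<0$. This gives
\begin{equation}\label{W2}
-\int W\cdot\nabla\psi\,dz\,dy\ge C^{-1}\int kc\,u^q\psi\,dz\,dy .
\end{equation}

Finally, let $F$ be the vector field on $M$ for which $F\,d\mu=W\,dz\,dy$ as vector-valued measures. We have $d\mu\approx\eps^ndz\,dy$, and lengths in $g$ are comparable to $\eps$ times lengths in the product metric. Hence
\[
|F|\approx\eps^{1-n}|W|,\qquad-F\cdot\nabla u\approx\eps^{-n}(-W\cdot\nabla u).
\]
Since $c\approx\eps^{n-p}$ and $kc\approx\sigma\eps^n$, inequalities \eqref{W1} and \eqref{W2} become $|F|^{p'}\le-CF\cdot\nabla u$ and $\dv F\ge C^{-1}\sigma u^q$. Parts (b) and (a) of Lemma \ref{l-pair} finish the proof. \qed

\section{Proofs of Theorem \ref{exist} and Corollary \ref{cor}}\label{s-last}

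We use the standard potential theory of weighted manifolds (see \cite{G}), and write $\En(\varphi)=\int|\nabla\varphi|^2d\mu$.

\begin{proof}[Proof of Theorem \ref{exist}\emph{(i)}]
If $M$ were parabolic, then $v$ would be a positive constant or $+\infty$, and \eqref{IC} would fail. So $M$ is non-parabolic, and $\dv(A\nabla\,\cdot)$ has a finite Green function $G$. A compact set $K\subset\{G(x,\cdot)\ge t\}$ has $A$-capacity at most $1/t$, since its equilibrium potential is at most $1$ at $x$. As $A\ge I$, also $\capa(K)\le1/t$.

Let $m=\min(G(o,\cdot),1)$ and $E_j=\{m\ge2^{-j}\}$ for $j\ge0$. For all $x$,
\begin{align*}
G(\sigma1_{E_j})(x)&=\int_0^\infty\sigma\big(E_j\cap\{G(x,\cdot)\ge t\}\big)\,dt\le\int_0^\infty v\big(\min(2^j,1/t)\big)\,dt\\
&\le3\int_0^{2^{j+1}}\frac{v(t)}{t^2}\,dt=:\tau_j .
\end{align*}
Thus $G(\sigma1_{E_j})\le2^j\tau_jm$ on $E_j$, and then on all of $M$ by the domination principle. Since $m^q\le2^q\sum_j2^{-jq}1_{E_j}$, we obtain
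\[
G(\sigma m^q)\le2^q\,m\sum_j2^{-j(q-1)}\tau_j\le Cm
\]
by \eqref{IC}. So $u=\delta\,G(\sigma m^q)$ is a positive solution for small $\delta$.
\end{proof}

For part (ii), let $n\ge3$ and let $M$ be non-parabolic with one end. A \emph{good domain} is a precompact smooth domain whose boundary and complement are connected. We write $\capa_N$ for the capacity relative to an open set $N$, and $G_a$ for the Green function of $\dv(a\nabla\,\cdot)$.

\begin{lemma}\label{l-dom}
Let $N=M\setminus Z$, where $Z$ is empty or is the closure of a good domain. Let $K\subset N$ be compact with $\capa_N(K)<t$. If $Z\neq\emptyset$, assume also that $t\le\capa(Z)$. Then there are a good domain $D$ with $K\subset D\Subset N$, and a function $\varphi\in C_0^\infty(N)$, such that $\varphi=1$ near $\overline D$, $\En(\varphi)\le5t$ and $\capa_N(\supp\varphi)\le4t$.
\end{lemma}

\begin{proof}
Arcs have zero capacity, since $n\ge3$. So $K$ has a connected smooth compact neighbourhood $K'\subset N$ with $\capa_N(K')<t$. The set $M\setminus K'$ has exactly one unbounded component. This component contains $Z$, since otherwise $\capa(Z)\le\capa(K')<t$. Adding the bounded components to $K'$ does not change the capacity. Then we join the boundary components by thin tubes through the complement in $N$, which is connected. This gives a good domain $D$ with $\capa_N(\overline D)<t$.

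Take $\varphi_0\in C_0^\infty(N)$ with $\varphi_0=1$ near $\overline D$ and $\En(\varphi_0)<t$. Put $\varphi=\chi(\varphi_0)$, where $\chi=0$ on $(-\infty,\frac12]$, $\chi(1)=1$ and $|\chi'|^2\le5$. Then $2\varphi_0\ge1$ on $\supp\varphi$.
\end{proof}

\begin{lemma}\label{l-short}
Let $D$ be a good domain, and let $\varphi\in C_0^\infty(M)$ equal $1$ on $D$ and on a collar $U$ of $\partial D$. There is a smooth function $a_D\ge1$ with $a_D-1\in C_0^\infty(U)$ that has the following property. If $a\ge1$ is smooth, $a=a_D$ on $U$, and $a=1$ where $\nabla\varphi\ne0$, then
\[
G_a(x,y)\ge\frac1{2\En(\varphi)}\quad\text{for all }x\in D\setminus U,\ y\in D .
\]
\end{lemma}

\begin{proof}
Take collars $U_1\Subset U_2\Subset U$ and $\eta\in C_0^\infty(U)$ with $\eta=1$ on $U_2$. Let $a_D=R$ on $U_1$ and $a_D=1$ outside $U_2$. Put $w=G_a(x,\cdot)$. Testing the equation for $w$ with $\eta^2/w$ gives $R\int_{U_1}|\nabla\log w|^2d\mu\le4\En(\eta)$. The function $w$ is positive and harmonic in the connected set $U_1$. By Harnack's compactness theorem, $\max_{\partial D}w\le2\min_{\partial D}w$ once $R$ exceeds a constant that depends only on $U_1$ and $\eta$.

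The equilibrium measure of $\overline D$ for the coefficient $a$ is carried by $\partial D$. It has mass at most $\En(\varphi)$, and its potential equals $1$ at $x$. Hence $\max_{\partial D}w\ge1/\En(\varphi)$, and the minimum principle in $D$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}\emph{(ii)}]
If $M$ is parabolic, take $a=1$. Otherwise, note that the inequality with coefficient $a$ is the inequality of \cite{GSV} for the complete metric $a^{2/(n-2)}g$ and the measure $\sigma\,d\mu$. By \cite[Theorem 1.6 and Proposition 3.4]{GSV}, the existence of a positive solution implies
\begin{equation}\label{nec}
\int\sigma m^qd\mu<\infty\quad\text{and}\quad G_a(\sigma m^q)\le Cm\le C,
\end{equation}
where $m=\min(G_a(o,\cdot),1)$. We construct $a$ so that \eqref{nec} fails.

Fix compact sets $L_j\ni o$ whose interiors exhaust $M$, with $\capa(L_j)\le8^j$; repetitions are allowed. Suppose that compact sets $P_j$ with $\capa(P_j)\le8^j$ are given. Apply Lemma \ref{l-dom} successively, with $Z=\emptyset$,
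\[
K=L_j\cup P_j\cup\supp\varphi_{j-1},\qquad t=6\cdot8^j,\qquad\varphi_0=0 .
\]
This is possible because $2\cdot8^j+24\cdot8^{j-1}<6\cdot8^j$. We obtain good domains $D_j\uparrow M$ and functions $\varphi_j$. Take disjoint thin collars of the boundaries $\partial D_j$, on which all $\varphi_i$ are constant. Let $a=a_{D_j}$ on these collars and $a=1$ elsewhere. By Lemma \ref{l-short},
\begin{equation}\label{low}
m\ge8^{-j}/60\quad\text{on }D_j\supset P_j .
\end{equation}

\emph{Case 1: the integral \eqref{IC} diverges at infinity.} Then we can choose the sets $P_j$ so that $\sum8^{-jq}\sigma(P_j)=\infty$. By \eqref{low}, $m^q\ge C^{-1}\sum_j8^{-jq}1_{D_j}$. So the first condition in \eqref{nec} fails.

\emph{Case 2: it diverges at zero.} Then there are compact sets $K_i$ with $\capa(K_i)\le8^{-i}$ and $\sum8^i\sigma(K_i)=\infty$. We choose the sets $P_j$ in the course of the construction, and modify $a$ inside them.

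At step $j$, let $Z$ be the closure of a good domain containing $L_j\cup\supp\varphi_{j-1}$. Let $Z'$ be a precompact open neighbourhood of $Z$, and put $N=M\setminus Z$ and $K_i'=K_i\setminus Z'$. Since $M$ is non-parabolic, $\|\varphi\|_{L^{2n/(n-2)}(Z')}^2\le C\En(\varphi)$ for all $\varphi\in C_0^\infty(M)$. This gives $\sigma(K_i\cap Z')\le C8^{-in/(n-2)}$. After multiplication by a cut-off function, it also gives $\capa_N(K_i')\le\lambda8^{-i}$, where $\lambda$ depends on $j$ only. In particular, $\sum8^i\sigma(K_i')=\infty$.

Fix $i_1$ with $12\lambda8^{-i_1}\le\min(1,\capa(Z))$, and let $i_2>i_1$. For $i=i_2,i_2-1,\dots,i_1$, apply Lemma \ref{l-dom} with $K=K_i'\cup\supp\varphi'_{i+1}$ and $t=3\lambda8^{-i}$, where $\varphi'_{i_2+1}=0$. We obtain nested good domains $D_i'\supset K_i'$ and functions $\varphi_i'$. Put $P_j=\supp\varphi'_{i_1}$. Then $\capa(P_j)\le1$, and $P_j$ is disjoint from $\supp\varphi_{j-1}$.

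Set $a=a_{D_i'}$ on thin collars of the boundaries $\partial D_i'$, and take $x_j\in D'_{i_2}$ outside these collars. Each of the functions $\varphi$ and $\varphi'$, from every step, is constant on each collar. So \eqref{low} remains true, and Lemma \ref{l-short} gives $G_a(x_j,\cdot)\ge8^i/(30\lambda)$ on $D_i'$. Since the domains $D_i'$ are nested,
\[
G_a(\sigma m^q)(x_j)\ge\frac{8^{-jq}}{C\lambda}\sum_{i=i_1}^{i_2}8^i\sigma(K_i').
\]
We choose $i_2$ so large that the right-hand side exceeds $j$. Then the second condition in \eqref{nec} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\ell(t)=t$.

(a) There are numbers $\kappa_j>\capa_p(\overline B(o,2^{j+1}))$ with $\sum2^{jp}\kappa_j^{1-1/\alpha}=\infty$. Choose $\varphi_j\in C_0^\infty(M)$ with $\varphi_j\ge1$ on $B(o,2^{j+1})$ and $\int|\nabla\varphi_j|^pd\mu\le\kappa_j$. The sequence $2^{jp\alpha}\kappa_j^{\alpha-1}$ is not $\frac1\alpha$-summable. By the converse of H\"older's inequality, there are $\eta_j\ge0$ with
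\[
\sum\eta_j^p\kappa_j<\infty,\qquad\sum\eta_j^{p(1-\alpha)}2^{jp\alpha}=\infty .
\]
Put $h^p=\sum\eta_j^p|\nabla\varphi_j|^p$, so that $h\in L^p(M)$. A divergent path has infinite length. For large $j$ it lies in $B(o,2^{j+1})$ up to time $2^j$, and later it leaves $\supp\varphi_j$. Hence $H\ge\eta_j$ on $[0,2^j]$, and the integral in \eqref{EL} diverges.

(b) Choose $\varphi_j\in C_0^\infty(M)$ with $\varphi_j\ge1$ on the $j$-th set of a compact exhaustion and $\|\nabla\varphi_j\|_{\bar p}\le2^{-j}$. Then $\rho=\sum|\nabla\varphi_j|$ belongs to $L^{\bar p}(M)$ and has infinite integral along every divergent path. Put $h=\rho^{\bar p/p}\in L^p(M)$.

Suppose that the integral in \eqref{EL} is finite for some $\gamma$. Since $H$ is non-increasing, $H(t)\le Ct^{-\alpha/(1-\alpha)}$. By H\"older's inequality,
\[
\int_t^{\min(2t,L)}\rho(\gamma)\,d\tau\le H(t)^{p/\bar p}\,t^{1-p/\bar p}\le Ct^{1-\frac p{\bar p(1-\alpha)}} .
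\]
The exponent is negative, because $\frac p{1-\alpha}=\frac{pq}{q-p+1}>\bar p$. Summing over $t=2^jt_1$, $j\ge0$, we find that $\rho$ is integrable along a tail of $\gamma$. This is a contradiction.
\end{proof}

\end{document}
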